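\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\w{{\mathbf w}}
\def\bw{\bar{\mathbf w}}
\def\av{{\mathbf a}}
\def\bv{{\mathbf b}}
\def\cv{{\mathbf c}}
\def\kv{{\mathbf k}}
\def\vv{{\mathbf v}}
\def\ev{{\mathbf e}}
\def\F{{\mathbf F}}
\def\er{{\mathbf e}_r}
\def\et{{\mathbf e}_\theta}

\begin{document}

\title{A short proof of the basic velocity estimate for the plane steady-state Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov and Ren proved that, for a steady Navier--Stokes flow in a disk, the mean velocities on two concentric circles differ by at most a universal constant times the $L^2$-norm of the velocity gradient in the annulus between them. We give a short self-contained proof, in which the equation for the vorticity and Kato's inequality for its modulus are tested against four explicit functions. No pressure estimates, Stokes estimates or level sets are needed. The same argument proves the earlier estimate in annuli, on which the original proof relied.
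\end{abstract}

\section{Introduction and main results}

This note concerns the steady Navier--Stokes system
\begin{equation}\tag{NS}\label{NS}
\left\{
\begin{aligned}
&-\Delta\w+(\w\cdot\nabla)\w+\nabla p=\mathbf 0,\\
&\nabla\cdot\w=0
\end{aligned}
\right.
\end{equation}
for a velocity $\w$ and a pressure $p$ in a domain $\Omega\subset\R^2$. A solution with $\nabla\w\in L^2(\Omega)$ is called a $D$-solution. It is classical that $\w$ and $p$ are then smooth inside $\Omega$ (see \cite{G11}). We write $B_R=\{|z|<R\}$ and $\Omega_{r_1,r_2}=\{r_1<|z|<r_2\}$, and $\bar f(r)$ is the mean of $f$ over the circle $|z|=r$. For given radii $r_1<r_2$ we put
$$
D=\int_{\Omega_{r_1,r_2}}|\nabla\w|^2,\qquad m=\max_{r\in[r_1,r_2]}|\bw(r)|.
$$

In the plane, the Dirichlet integral controls mean values only up to a logarithm. For an arbitrary vector field, the Cauchy--Schwarz inequality gives the optimal bound
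\begin{equation}\label{triv}
|\bw(r_2)-\bw(r_1)|\le\Bigl(\frac D{2\pi}\ln\frac{r_2}{r_1}\Bigr)^{1/2}.
\end{equation}
This loss is a central difficulty in the theory of plane exterior flows; see the survey \cite{KR23}. Solutions of \eqref{NS} behave better. Gilbarg and Weinberger \cite{GW78} showed that $|\bar p(r_2)-\bar p(r_1)|\le CD$, and they also controlled the direction of $\bw$. The velocity itself was estimated by Guillod, Korobkov and Ren \cite{GKR}. Their result was later sharpened to the following form.

\begin{theorem}[\cite{GKR,KR23,KR24}]\label{th-ann}
There is a universal constant $C_*$ such that every $D$-solution of \eqref{NS} in $\Omega_{r_1,r_2}$ with $r_1>0$ and $m>0$ satisfies
$$
|\bw(r_2)-\bw(r_1)|\le C_*\sqrt{\ln(2+\mu)}\,\sqrt D,\qquad \mu=\frac1{r_1m}.
$$
\end{theorem}

Korobkov and Ren then found that the logarithm disappears when the flow fills the whole disk. Our purpose is to give a simple proof of their theorem.

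\begin{theorem}[the improved basic velocity estimate, \cite{KR25}]\label{th-main}
There is a universal constant $C_*$ such that, for every $D$-solution of \eqref{NS} in $B_R$ and all $0\le r_1<r_2\le R$,
\begin{equation}\label{main}
|\bw(r_2)-\bw(r_1)|\le C_*\biggl(\int_{\Omega_{r_1,r_2}}|\nabla\w|^2\biggr)^{1/2}.
\end{equation}
\end{theorem}

Here $\bw(0)=\w(0)$, and $\bw(R)$ is the mean of the trace.

Let $\omega=\partial_xw_2-\partial_yw_1$ be the vorticity (the sign is opposite to that in \cite{KR25}), and let $E=\|\omega\|_{L^2(\Omega_{r_1,r_2})}$, so that $E\le\sqrt{2D}$. Korobkov and Zhuang \cite{KZ} deduced from Theorem~\ref{th-main} that the right side of \eqref{main} can be replaced by $CE\sqrt{\ln(2+D/E^2)}$. They also showed that it cannot in general be replaced by $CE$. Our proof shows that it can when the mean flow is large enough.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th-main}, if $m>\sqrt D$, then $|\bw(r_2)-\bw(r_1)|\le CE$ with a universal constant $C$.
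\end{corollary}

The proof of Theorem~\ref{th-main} in \cite{KR25}, the only one we know of, combines Theorem~\ref{th-ann} with Stokes estimates and the maximum principle for $\omega$. Most of the difficulty lies in Theorem~\ref{th-ann}. The argument for it in \cite{GKR} uses both estimates of Gilbarg and Weinberger, pointwise bounds for the pressure and the velocity, and a weighted bound for $\nabla\omega$. It ends with an analysis of the level sets of the Bernoulli pressure, which goes back to \cite{A88,KPR21}. We use none of these results.

Our argument runs as follows. Normalize $m=1$. At radii $r\ge1$ the vorticity is transported roughly along $\bw$. Testing Kato's inequality \cite{Kato} for $|\omega|$ against a regularization of $1-\bw\cdot\er$ bounds $\int|\omega|(\bw\cdot\et)^2/r$, where $\er,\et$ is the polar frame. Working with the first power of $|\omega|$ is essential. The error $\int|\omega||\w-\bw|/r$ is then at most $CD$, so no pointwise information on $\w$ is required. An algebraic identity expresses the increment of $|\bw|^2\bw$ through an integral controlled by this bound and two others, which the vorticity equation shows to be small. At radii $r\le1$, one radial test function suffices.

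The multiplier $\bw\cdot\er$ is modelled on that of Morawetz \cite{Mor}, in the form used for transport equations by Lions and Perthame \cite{LP}. The division at $r\sim1/m$ comes from \cite{KR25}. The flux identity behind \eqref{rad} below also underlies the estimate of the direction in \cite{GW78}. A related argument is due to Zhang \cite{Zh}, motivated by Sun and Zhang \cite{SZ}. He tests the equation for $\omega^2$, and bounds $\int|\omega|/r$ in regions where one component of $\w$ has a positive pointwise lower bound.

Section~\ref{prel} contains two elementary lemmas, and Section~\ref{proofs} proves the three statements above.

\section{Preliminaries}\label{prel}

We use polar coordinates $(r,\theta)$, with $\er=(\cos\theta,\sin\theta)$ and $\et=\er^\bot$, where $(v_1,v_2)^\bot=(-v_2,v_1)$. The components of a vector $\vv$ are $v_r=\vv\cdot\er$ and $v_\theta=\vv\cdot\et$; subscripts never denote derivatives. Functions of $r$ are also regarded as functions on the plane, and integrals over plane sets are taken with respect to area. The letter $C$ denotes universal constants.

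Throughout this section $0<s<t$, the field $\w$ is smooth on the closure of $A=\Omega_{s,t}$, and $\av(r)=\bw(r)$.

\subsection{Some properties of $D$-functions}

Assume that
\begin{equation}\label{norm}
|\av|\le1\ \text{ on }[s,t],\qquad \int_A|\nabla\w|^2\le1.
\end{equation}
We shall write
$$
f\simeq g\qquad\text{if}\qquad\|f-g\|_{L^2(A)}\le C.
$$
Such relations can be added, and multiplied by functions bounded by $C$. The Cauchy--Schwarz and Wirtinger inequalities on each circle give
\begin{equation}\label{wirt}
\av'\simeq0,\qquad \frac\w r\simeq\frac\av r.
\end{equation}
We need a cut-off function, and a substitute for $\av$ whose second derivative is under control.

\begin{lemma}\label{lem-b}
Under \eqref{norm}, there are $\zeta\in C_c^\infty(s,t)$ and $\bv=(b_1,b_2)\in C_c^\infty((s,t);\R^2)$ such that
\begin{equation}\label{b1}
|\bv|\le\zeta\le1,\qquad\frac\zeta r\simeq\frac1r,\qquad\frac\bv r\simeq\frac\av r,
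\end{equation}
and each of the functions $g=\zeta,b_1,b_2$ satisfies
\begin{equation}\label{b2}
r|g'|\le C,\qquad g'\simeq0,\qquad rg''\simeq0.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac32]$ and to $1$ on $[2,\infty)$, and put $\zeta(r)=\chi(r/s)\chi(t/r)$. The functions $(1-\zeta)/r$, $\zeta'$ and $r\zeta''$ are bounded by $C/r$ and vanish for $2s\le r\le t/2$. The integral of $r^{-2}$ over the rest of $A$ is at most $4\pi\ln2$, so all three are $\simeq0$.

Extend $\av$ to $[0,s]$ by the constant $\av(s)$, and take its Hardy average
$$
\cv(r)=\frac1r\int_0^r\av(\rho)\,d\rho=\int_0^1\av(\lambda r)\,d\lambda .
$$
On $[s,t]$ this function is smooth, and
$$
|\cv|\le1,\qquad r\cv'=\av-\cv,\qquad r\cv''=\av'-2\cv'.
$$
For $0<\lambda\le1$, a change of variables gives $\|\lambda\av'(\lambda r)\|_{L^2(A)}\le\|\av'\|_{L^2(A)}$. Hence $\cv'\simeq0$ by Minkowski's inequality and \eqref{wirt}. It follows that $\cv/r\simeq\av/r$ and $r\cv''\simeq0$. Also $r|\cv'|\le2$. By the product rule, $\bv=\zeta\cv$ has the required properties.
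\end{proof}

\subsection{The vorticity equation}

If $\nabla\cdot\w=0$, then $\partial_r\w-r^{-1}\partial_\theta\w^\bot=\omega\et$. Averaging in $\theta$ gives the classical formula
\begin{equation}\label{der}
\av'(r)=\frac1{2\pi}\int_0^{2\pi}\omega\,\et\,d\theta .
\end{equation}
Let $Lh=\Delta h+\w\cdot\nabla h$, acting componentwise on vector functions.

\begin{lemma}\label{lem-w}
Let $\w$ solve \eqref{NS} in a domain $\Omega\supset\bar A$. Then
\begin{align}
\int_\Omega\omega\,Lh&=0&&\text{if }h\in C_c^\infty(\Omega),\label{weak}\\
\int_\Omega|\omega|\,Lh&\ge0&&\text{if }0\le h\in C_c^\infty(\Omega),\label{kato}\\
\int_A\omega\,Lk&=0&&\text{if }k=k(r)\text{ and }k'\in C_c^\infty(s,t).\label{rad}
\end{align}
\end{lemma}

\begin{proof}
The momentum equation can be written as
$$
(\nabla\omega-\omega\w)^\bot=\nabla\bigl(p+\tfrac12|\w|^2\bigr).
$$
Its curl is $\Delta\omega-\w\cdot\nabla\omega=0$, which gives \eqref{weak}. Its $\theta$-component shows that $\partial_r\omega-\omega w_r$ has zero mean on each circle. Hence $\int_A\omega Lk=-\int_A(\partial_r\omega-\omega w_r)k'=0$, which is \eqref{rad}. Finally, $f=\sqrt{\omega^2+\varepsilon^2}$ satisfies
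$$
\Delta f-\w\cdot\nabla f=\varepsilon^2f^{-3}|\nabla\omega|^2\ge0.
$$
Multiply by $h\ge0$, integrate by parts and let $\varepsilon\to0$ to obtain Kato's inequality \eqref{kato}.
\end{proof}

\section{Proofs}\label{proofs}

\noindent{\bf\large Proof of Theorem~\ref{th-main}.}
Since $\av=\bw$ is continuous on $[0,R]$, we may assume that $0<r_1<r_2<R$. If $m\le\sqrt D$, then \eqref{main} holds with $C_*=2$. Otherwise we replace $\w(z)$, $p(z)$ and $r_i$ by $m^{-1}\w(z/m)$, $m^{-2}p(z/m)$ and $mr_i$. This preserves \eqref{NS} and divides $\av$, $\sqrt D$ and $E$ by $m$. So we may assume that
$$
m=1,\qquad D\le1.
$$

Put $\F(\vv)=|\vv|^2\vv$. It is enough to prove that
\begin{equation}\label{goal}
|\F(\av(t))-\F(\av(s))|\le CE\qquad\text{whenever }r_1\le s<t\le r_2.
\end{equation}
Indeed, $\ev=\av(r_0)$ is a unit vector for some $r_0\in[r_1,r_2]$, and $\F(\ev)=\ev$. For $|\vv|\le1$ we have
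$$
|\vv-\F(\vv)|=|\vv|-|\vv|^3\le1-|\F(\vv)|\le|\ev-\F(\vv)|,
$$
and so $|\vv-\ev|\le2|\F(\vv)-\F(\ev)|$. Taking $\vv=\av(r_1)$ and $\vv=\av(r_2)$, we deduce from \eqref{goal} that
\begin{equation}\label{final}
|\av(r_2)-\av(r_1)|\le CE\le C\sqrt{2D}.
\end{equation}

Splitting $[s,t]$ at $r=1$ if necessary, we need to prove \eqref{goal} only when $s\ge1$ or $t\le1$. In both cases \eqref{norm} holds in $A=\Omega_{s,t}$, and we take $\zeta$ and $\bv$ from Lemma~\ref{lem-b}. All error terms are handled by the Cauchy--Schwarz inequality:
\begin{equation}\label{err}
f\simeq g\quad\Longrightarrow\quad\int_A|\omega|\,|f-g|\le CE.
\end{equation}

\medskip
\noindent{\sc Case I: $s\ge1$.}
Let $g$ be one of $\zeta,b_1,b_2$, and let $P(\theta)$ be a fixed trigonometric polynomial. Then
$$
L(gP)=\Bigl(g''+\frac{g'}r+w_rg'\Bigr)P+\frac g{r^2}P''+\frac{w_\theta}r\,gP'.
$$
Since $r\ge1$, we have $r^{-2}\simeq0$, and \eqref{b2} gives $g''+g'/r\simeq0$. By \eqref{wirt} and \eqref{b2}, also $w_rg'=(w_r/r)(rg')\simeq a_rg'\simeq0$. Only the last term remains, and by \eqref{wirt}
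$$
L(gP)\simeq\frac{a_\theta}r\,\partial_\theta(gP).
$$
The function $\zeta-b_r$ and the Cartesian components of $b_\theta\er$ are sums of such products $gP$. Since $\partial_\theta b_r=b_\theta$, $\partial_\theta b_\theta=-b_r$ and $\bv/r\simeq\av/r$, we obtain
\begin{align}
L(\zeta-b_r)&\simeq-\frac{a_\theta^2}r,\label{t1}\\
L(b_\theta\er)&\simeq\frac{a_\theta(a_\theta\et-a_r\er)}r.\label{t2}
\end{align}
For the radial function $\kv(r)=\int_s^r\bv^\bot(\rho)\,d\rho/\rho$, the relations \eqref{wirt}--\eqref{b2} give
\begin{equation}\label{t3}
L\kv=\frac{(\bv^\bot)'}r+\frac{w_r\bv^\bot}r\simeq\frac{a_r\av^\bot}r.
\end{equation}

The function $\zeta-b_r$ is nonnegative and compactly supported in $A$. Therefore \eqref{kato}, \eqref{t1} and \eqref{err} yield the key bound
\begin{equation}\label{mor}
\int_A|\omega|\,\frac{a_\theta^2}r\le CE.
\end{equation}
Next, $(\F(\av))'=|\av|^2\av'+2(\av\cdot\av')\av$, so by \eqref{der}
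$$
\F(\av(t))-\F(\av(s))=\frac1{2\pi}\int_A\omega\,\frac{|\av|^2\et+2a_\theta\av}r .
$$
We now use the identity
$$
|\av|^2\et+2a_\theta\av=6a_\theta^2\et-3a_\theta(a_\theta\et-a_r\er)+a_r\av^\bot .
$$
Both sides equal $2a_ra_\theta\er+(a_r^2+3a_\theta^2)\et$, because $\av^\bot=a_r\et-a_\theta\er$. Together with \eqref{t2} and \eqref{t3}, it shows that
$$
\frac{|\av|^2\et+2a_\theta\av}r\simeq\frac{6a_\theta^2}r\,\et-3L(b_\theta\er)+L\kv .
$$
Multiply by $\omega$ and integrate over $A$. The first term on the right is bounded by \eqref{mor}, the second vanishes by \eqref{weak}, and the third vanishes by \eqref{rad}. In view of \eqref{err}, this proves \eqref{goal}.

\medskip
\noindent{\sc Case II: $t\le1$.}
Extend $\zeta$ by zero and put $h(r)=\int_r^t\zeta(\rho)\,d\rho$. This function is nonnegative, constant for $r\le s$ and zero for $r\ge t$. Thus $h\in C_c^\infty(B_R)$, and we may use it in \eqref{kato} with $\Omega=B_R$. This is the only step that needs \eqref{NS} in the whole disk. The function
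$$
Lh=-\frac\zeta r-\zeta'-\zeta w_r
$$
is supported in $A$. Since $A\subset B_1$, \eqref{wirt} and \eqref{norm} give $\w\simeq\av\simeq0$. Hence $Lh\simeq-1/r$ by Lemma~\ref{lem-b}. Now \eqref{der}, \eqref{kato} and \eqref{err} yield
\begin{equation}\label{small}
|\av(t)-\av(s)|\le\frac1{2\pi}\int_A\frac{|\omega|}r\le CE.
\end{equation}
As $\F$ is $3$-Lipschitz on the closed unit disk, \eqref{goal} follows. This completes the proof. \hfill$\qed$

\bigskip
\noindent{\bf\large Proof of Corollary~\ref{cor}.}
For $0<r_1<r_2<R$, this is the first inequality in \eqref{final}. The condition $m>\sqrt D$ persists when the annulus is shrunk slightly, so the endpoint cases follow by continuity. \hfill$\qed$

\bigskip
\noindent{\bf\large Proof of Theorem~\ref{th-ann}.}
By continuity, we may assume that $\w$ solves \eqref{NS} in a neighbourhood of the closed annulus. We repeat the proof of Theorem~\ref{th-main}. The rescaling leaves $\mu$ unchanged, so afterwards $r_1=1/\mu$. Case~I used the equations only near $\bar A$ and applies as it stands. In Case~II we have $t/s\le\mu$, so we replace \eqref{small} by the bound $|\av(t)-\av(s)|\le\sqrt{D\ln\mu}$, which follows from \eqref{triv}. Thus \eqref{goal} holds with right side $C\sqrt{D\ln(2+\mu)}$, and the theorem follows as before. \hfill$\qed$

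\end{document}
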